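# Nucleation Limit to the Overheating of Nonmelting Solid Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum overheating of a nonmelting surface is usually identified with the spinodal of a uniform liquid film. The surface can melt earlier, by nucleating a drop. We determine this lower temperature within interface theory, for drops of any shape and slope. For every concave interface potential it is given by an average of the potential over a thermal length, up to a factor which is proved to lie between 0.9 and 1 at small wetting angles and is bounded explicitly at finite angles. For arbitrary potentials, including long-range and oscillating ones, we find the best possible upper bound on the nucleation barrier in terms of the wetting angle and the spinodal. For Al(111) and Pb(111), only about one third of the spinodal overheating should survive on laboratory time scales.

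---

The close-packed faces of several metals stay dry up to the melting temperature $T_m$ and can be carried beyond it. This was seen in simulations of Au(111) [1], and later in laser experiments in which Pb(111) remained crystalline 120 K above $T_m$ [2]. Di Tolla, Ercolessi and Tosatti (DET) [3] asked how far such overheating can go. They considered a uniform film whose solid-liquid (SL) and liquid-vapor (LV) interfaces attract through an exponential potential of range $\xi$. The dry state then loses its local stability at a spinodal temperature $T_i$ given by

$$
\frac{T_i}{T_m}=1+\frac{2\gamma_{\rm LV}}{L\rho\,\xi}\sin^2\frac{\theta_m}{2},\tag{1}
$$

where $\theta_m$ is the partial wetting angle and $L\rho$ the latent heat per unit volume. This has remained the working relation [4]. As DET pointed out, it leaves out fluctuations, and it does not cover long-range forces or incomplete melting.

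A thermal fluctuation will melt a small patch rather than a uniform film. The classical lens-shaped nucleus [5] describes this near $T_m$, but knows nothing of $T_i$. Critical drops in an interface potential have been studied in wetting [6]. The closest work to ours is by Frolov and Mishin [7], who obtained the critical nucleus at a superheated grain boundary variationally from a model potential and compared it with simulations. The same mathematical problem arises in vacuum decay. There, piecewise linear potentials have been solved for a quadratic gradient energy [8,9], and there are general two-sided bounds which merge in the thin-wall limit [10]. We know of no result giving the overheating with a small, guaranteed error for a whole class of potentials over the whole interval from $T_m$ to $T_i$.

In this Letter we obtain such a result, Eq. (19), of which Eq. (1) is the limit without activation. We also obtain a ceiling, Eq. (14), that holds whatever the shape of the potential. Both follow from solving a ramp potential with the exact interface areas. The ramp has the highest barrier compatible with $\theta_m$ and $T_i$, and superposing ramps bounds the overheating of every concave potential from below.

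***(i) Theory:*** Let $h=L\rho\,(T/T_m-1)>0$. We describe a drop by its thickness $\ell(\mathbf x)\ge0$, a Lipschitz function of compact support in the plane. Its free energy is

$$
F[\ell]=\int d^2x\,\big[f(|\nabla\ell|)+U(\ell)-h\ell\big].\tag{2}
$$

The potential $U$ is bounded and Lipschitz, with $U(0)=0$ and $U(\infty)=\Delta\gamma_\infty=\gamma_{\rm SL}+\gamma_{\rm LV}-\gamma_{\rm SV}>0$. As in Ref. [3],

$$
\Delta\gamma_\infty=2\gamma_{\rm LV}\sin^2(\theta_m/2)\simeq\gamma_{\rm SV}\,(1/\cos\theta_c-1),
$$

where $\theta_c$ is the faceting angle. The spinodal is at $h_i=\sup U'$. We put $\Delta=\sup U-\inf U$, which equals $\Delta\gamma_\infty$ whenever $U$ stays between $0$ and $\Delta\gamma_\infty$.

The term $f$ is the cost of the extra area when the slope $p$ is shared optimally between the two interfaces, $\alpha={\rm SL},{\rm LV}$:

$$
f(p)=\min_{p_{\rm SL}+p_{\rm LV}=p}\sum_\alpha\gamma_\alpha\Big(\sqrt{1+p_\alpha^2}-1\Big)=\max_{0\le m\le\gamma_0}\,[mp-g(m)],\tag{3}
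$$

$$
g(m)=\sum_\alpha\Big(\gamma_\alpha-\sqrt{\gamma_\alpha^2-m^2}\Big),\qquad \gamma_0=\min_\alpha\gamma_\alpha .
$$

The second form follows by Legendre transformation. The optimal sharing is realized by a circular drop, and for other shapes Eq. (3) can only underestimate the area. The barriers below are approached by circular drops, so nothing is lost by using a single field.

We assume $\Delta<g(\gamma_0)$. For $\Delta=\Delta\gamma_\infty$ this is automatic if $\gamma_{\rm SV}\ge\gamma_{\rm LV}$ and $\theta_m\le90^\circ$. Define $m_0<\gamma_0$ by $g(m_0)=\Delta$, and set

$$
\Sigma=\frac{\gamma_{\rm SL}\gamma_{\rm LV}}{\gamma_{\rm SL}+\gamma_{\rm LV}},\qquad \Sigma'=\Big(1-\frac{\Delta}{2\gamma_0}\Big)\Sigma>0 .
$$

Each term $g_\alpha$ of $g$ obeys $g_\alpha=m^2/(2\gamma_\alpha-g_\alpha)$, and $g_\alpha\le\Delta$ for $m\le m_0$. Hence

$$
g(m)\ge\frac{m^2}{2\Sigma},\qquad f(p)\le\frac{\Sigma p^2}{2},\qquad\text{and}\quad g(m)\le\frac{m^2}{2\Sigma'}\ \text{ for } m\le m_0.\tag{4}
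$$

A *melting path* is a family of profiles which starts at $\ell=0$ and along which $F\to-\infty$ and $\max\ell\to\infty$. We require continuity of $\ell$ in the uniform norm and of $\nabla\ell$ in $L^2$, with supports bounded over finite times. The barrier $W(h)$ is the infimum, over melting paths, of the highest $F$ encountered. It cannot increase when $h$ is raised or $U$ is lowered.

We adopt the usual activation criterion [11,12]: the surface melts once $W\le W_0=Nk_BT$, where $e^N$ is the number of nucleation attempts in the observed area and time. The maximum overheating $T_{\max}$ thus corresponds to $h_{\max}=\sup\{h<h_i: W(h)>W_0\}$. Equation (2) and this criterion are the physical assumptions, and the bounds that follow are exact consequences of them. It is convenient to express $W_0$ through the lengths

$$
\lambda=\sqrt{W_0/4\pi\Sigma},\qquad\lambda'=\sqrt{W_0/4\pi\Sigma'}\ge\lambda .\tag{5}
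$$

We first reduce the search over paths to a search over shapes, adapting a known scaling argument [13]. Let $U$ be concave, hence nondecreasing, and let $h<h_i=U'(0^+)$. For a profile $u$, the dilated profile $u_A(\mathbf x)=u(\mathbf x/\sqrt A)$ has

$$
F[u_A]=G(A)+A\,V[u],\tag{6}
$$

$$
G(A)=A\int f\big(|\nabla u|/\sqrt A\big),\qquad V[u]=\int[U(u)-hu].
$$

Put $p=|\nabla u|/\sqrt A$ and $m=f'(p)$, so that $p=g'(m)$. Then

$$
G'(A)=\int\big[f-\tfrac12pf'\big]=\int\big[\tfrac12mg'(m)-g(m)\big].
$$

Since $g$ is a power series in $m^2$ with positive coefficients, the last integrand is positive and increasing for $m>0$. As $m$ decreases with $A$, the function $G$ is increasing and concave for $u\ne0$. We now show that

$$
W(h)=\inf_{u:\;V[u]<0}\ \sup_{A>0}F[u_A].\tag{7}
$$

Along any melting path consider $D=G'(1)+V$, evaluated on the current profile. It is continuous, because $0\le f-pf'/2\le\Sigma p^2/2$, and it satisfies $D\le F$. Choose a time at which $F<0$, so that $D<0$. Just after the last earlier time at which $\ell\equiv0$, the profile is uniformly small, so $V>0$ and $D>0$. In between there is a nonzero profile with $D=0$. It has $V<0$, and by concavity its free energy is the maximum over its own dilations. This proves that $W$ is at least the right side of Eq. (7).

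Conversely, let $V[u]<0$. Raise the amplitude of $u_\epsilon$ from zero, which costs $O(\sqrt\epsilon)$ because $f\le\gamma_0p$. Next dilate to an $A_1$ for which $F[u_{A_1}]<0$. Finally follow $\tau u_{\tau^2A_1}$ with $\tau\ge1$. Concavity gives $U(\tau u)\le\tau U(u)$, so on this last stretch $F\le\tau^2F[u_{A_1}]\to-\infty$. Letting $\epsilon\to0$ completes the proof.

We shall also use the Pólya–Szegő inequality [14]. Replacing $u$ by its circular, radially nonincreasing rearrangement does not raise $\int f(|\nabla u|)$ for convex increasing $f$, and it leaves $V$ unchanged.

***(ii) A solvable potential:*** Consider the ramp

$$
U_b(\ell)=\Delta\min(\ell/b,1),
$$

whose spinodal is $h_i=\Delta/b$, and let $s=h/h_i<1$. For a radius $a<2\gamma_0/h$ put $R=a/\sqrt{1-s}$ and define

$$
M_a(r)=\begin{cases}hr/2,&r\le a,\\ (h_i-h)(R^2-r^2)/2r,&a\le r\le R,\\ 0,&r\ge R.\end{cases}\tag{8}
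$$

This function is continuous, with maximum $ha/2$. Its radial divergence $(rM_a)'/r$ is $h$ in the disk and $h-h_i$ in the ring. Introduce also

$$
F_a[v]=\int f(|\nabla v|)+\pi a^2\Delta-h\int_{r<a}v+(h_i-h)\int_{r>a}v .
$$

Since $U_b$ is the smaller of $\Delta$ and $h_i\ell$, we have $F\le F_a$. Equality holds if $v\ge b$ inside the disk and $v\le b$ outside it. For circular nonincreasing $v$, integration by parts of $\int M_a|v'|$ gives

$$
F_a[v]=\Phi(a)+\int\big[f(|v'|)-M_a|v'|+g(M_a)\big]+(h_i-h)\int_{r>R}v,\tag{9}
$$

$$
\Phi(a)=\pi a^2\Delta-\int d^2x\;g(M_a).
$$

By Eq. (3), $F_a[v]\ge\Phi(a)$, with equality for $v(r)=\int_r^\infty g'(M_a)\,dr'$.

In terms of $m=ha/2$, the disk contributes $(8\pi/h^2)\int_0^m x\,g(x)\,dx$ to $\int g(M_a)$, and the contribution of the ring increases with $m$. Therefore $d\Phi/dm\le(8\pi m/h^2)[\Delta-g(m)]$, which is negative for $m>m_0$. Since $\Phi>0$ for small $a$, its maximum lies at an interior point $a_c\le2m_0/h$, where $\Phi'(a_c)=0$. This maximum is exactly the barrier of the ramp:

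$$
W_b(h)=\max_a\Phi(a).\tag{10}
$$

To see this, note first that a profile with $V<0$ must exceed $b$ on a set of positive area. Rearrange it, and dilate until that set is the disk of radius $a_c$. Then $F=F_{a_c}\ge\Phi(a_c)$, and Eq. (7) gives $W_b\ge\Phi(a_c)$.

For the opposite inequality take the profile $v$ that gives equality in Eq. (9) at $a_c$, and let $\varphi(A)=F_{a_c\sqrt A}[v_A]$. This is $G(A)$ plus a multiple of $A$, hence concave. Near $A=1$ it lies above $\Phi(a_c\sqrt A)$, and it touches that function at $A=1$, so $\varphi'(1)=0$. It follows that $F[v_A]\le\varphi(A)\le\Phi(a_c)$ for all $A$, and that $V[v]\le-G'(1)<0$. Equation (7) now gives Eq. (10).

To obtain a closed form, direct integration of Eq. (8) yields

$$
\int d^2x\,M_a^2=\frac{\pi}{8}\,a^4h_i^2\,z(s)^2,\qquad z(s)=\sqrt{-2s-2\ln(1-s)}\ \ge s.\tag{11}
$$

If $g$ is replaced by $m^2/2K$, the maximum of $\Phi$ is $4\pi Kb^2/z^2$, and it is reached at $m^2=2K\Delta\,s^2/z^2$. For $K=\Sigma'$ this point satisfies $m^2\le2\Sigma'\Delta\le m_0^2$, so both bounds on $g$ in Eq. (4) can be used. We obtain

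$$
\frac{4\pi\Sigma'b^2}{z(s)^2}\le W_b(h)\le\frac{4\pi\Sigma b^2}{z(s)^2}.\tag{12}
$$

At small slopes the two sides coincide, and the drop becomes the two-dimensional version of the known piecewise linear solution [8,9].

***(iii) Maximum overheating:*** Let $U$ now be arbitrary, and put $b=\Delta/h_i$. For any uniform film of thickness $\ell_0\ge0$,

$$
U(\ell_0+\ell)-U(\ell_0)\le U_b(\ell).
$$

The melting paths of the ramp can therefore be followed on top of that film at no greater cost. The barrier against complete melting, starting from the dry surface or from any metastable film, obeys

$$
W(h)\le W_b(h)\le\frac{2\pi\Sigma b^2}{-s-\ln(1-s)},\qquad s=\frac{T-T_m}{T_i-T_m}.\tag{13}
$$

The ramp has the same $\Delta$ and $T_i$, so the first inequality is the best possible at every temperature and angle. By Eq. (12), the second is also sharp as $\Delta/\gamma_0\to0$.

Let $S:[0,\infty)\to[0,1)$ be the inverse of $z(s)$. Comparing coefficients,

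$$
z^2=s^2\sum_{n\ge0}\frac{2s^n}{n+2}\ \ge\ s^2\sum_{n\ge0}(n+1)\Big(\frac s3\Big)^n=\Big(\frac{s}{1-s/3}\Big)^2,
$$

so that $S(z)\le z/(1+z/3)$. Equation (13) then gives $h_{\max}\le h_iS(b/\lambda)\le\Delta/(\lambda+b/3)$. When $\Delta=\Delta\gamma_\infty$ this reads

$$
\frac{T_{\max}}{T_m}\le1+\frac{2\gamma_{\rm LV}}{L\rho\,(\lambda+b/3)}\sin^2\frac{\theta_m}{2}.\tag{14}
$$

For the DET potential $b=\xi$. Dropping $b$ leaves a bound that contains no microscopic length at all. Long-range tails, layering oscillations and incomplete melting are all allowed. If $U$ overshoots its limit, $\Delta$ takes the place of $\Delta\gamma_\infty$.

We now show that for concave $U$, meaning an attraction that weakens with distance, $h_{\max}$ can be fixed from both sides. The paraboloid $u=2\lambda\max(1-r^2,0)$ has $\frac{\Sigma}{2}\int|\nabla u|^2=W_0$, and

$$
\frac{\int U(u)}{\int u}=P(\lambda)\equiv\frac1{2\lambda^2}\int_0^{2\lambda}U(\ell)\,d\ell.\tag{15}
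$$

If $h>P(\lambda)$, then $V[u]<0$, and Eqs. (4) and (6) give $F[u_A]\le W_0$ for all $A$. Hence $h_{\max}\le P(\lambda)$.

For the lower bound, write $U$ as an average of ramps of equal height:

$$
U=\int U_b\,d\mu(b),\qquad d\mu(b)=-\frac{b\,dU'(b)}{\Delta}.\tag{16}
$$

Concavity makes $\mu$ positive, and an integration by parts shows that its mass is one. Suppose that $W(h)\le W_0$, and take $w>W_0$. By Eq. (7) there is a profile $u$ with $V[u]<0$ and $\sup_AF[u_A]<w$. To each ramp assign its own driving force,

$$
h_b=h+\frac{\int U_b(u)-\int U(u)}{\int u},\qquad\text{so that}\quad\int h_b\,d\mu=h .
$$

With this choice, every ramp gives $u$ the same value of $V$ as the original problem, and therefore the same $F[u_A]$. In particular $h_b>0$. Either $h_b\ge\Delta/b$, or Eq. (7) gives $W_b(h_b)<w$. In both cases, using Eq. (12) in the second,

$$
h_b\ge\frac\Delta b\,S\Big(b\sqrt{4\pi\Sigma'/w}\Big).
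$$

Averaging over $\mu$ and letting $w\to W_0$ bounds from below every $h$ at which $W\le W_0$. Thus

$$
h_{\max}\ge\int\frac\Delta b\,S\Big(\frac b{\lambda'}\Big)\,d\mu(b)=\int_0^1U'\big(\lambda'z(s)\big)\,ds.\tag{17}
$$

Both bounds are linear in $U$, so it is enough to compare them on ramps. For $U_b$, Eq. (15) gives $P(\lambda)=(\Delta/b)\,q(b/\lambda)$, where $q(z)=z-z^2/4$ for $z\le2$ and $q=1$ beyond. We claim that

$$
S(z)\ge q(z)/\kappa,\qquad\kappa=1.1.\tag{18}
$$

Since $S$ increases, we need only consider $z\le2$. Put $y=1-z/2$, so that $q=1-y^2$. The claim becomes

$$
2(1-y)^2\ge-q/\kappa-\ln(1-q/\kappa).
$$

Both sides vanish at $q=0$. Their derivatives with respect to $q$ are $2q/[y(1+y)]$ and $q/[\kappa(\kappa-1+y^2)]$. The first is the larger provided that $1.2y^2-y+0.22\ge0$. This always holds, because the discriminant is $1-1.056<0$.

Equations (17) and (18) give $h_{\max}\ge P(\lambda')/1.1$. Moreover $\lambda P(\lambda)$ is the mean of the nondecreasing function $U$ over $[0,2\lambda]$, so $P(\lambda')\ge(\lambda/\lambda')P(\lambda)$. We arrive at our main result. For every concave potential and every $W_0$,

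$$
\boxed{\ \frac{T_{\max}}{T_m}=1+\frac{c}{2L\rho\lambda^2}\int_0^{2\lambda}U(\ell)\,d\ell,\qquad \frac1{1.1}\sqrt{1-\frac{\Delta\gamma_\infty}{2\gamma_0}}\le c\le1.\ }\tag{19}
$$

For the exponential potential $U=\Delta\gamma_\infty(1-e^{-\ell/\xi})$, Eq. (1) is thus replaced by

$$
\frac{T_{\max}}{T_m}=1+c\,\frac{2\gamma_{\rm LV}}{L\rho\lambda}\Big[1-\frac{\xi}{2\lambda}\big(1-e^{-2\lambda/\xi}\big)\Big]\sin^2\frac{\theta_m}2.\tag{20}
$$

For $\lambda\gg\xi$ the poorly known length $\xi$ drops out. In the opposite limit, Eqs. (15) and (17), with $\int_0^1z\,ds\le(\int_0^1z^2ds)^{1/2}=1$, give

$$
\frac{2\lambda}{3\xi}+O\Big(\frac{\lambda^2}{\xi^2}\Big)\le\frac{T_i-T_{\max}}{T_i-T_m}\le\frac{\lambda'}{\xi}.
$$

Equation (1) is therefore recovered as $W_0\to0$, but with a correction of order $\sqrt{W_0}$.

An attractive van der Waals tail is just as easily treated. For $U=\Delta\gamma_\infty[1-(1+\ell/2b)^{-2}]$, Eq. (19) becomes

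$$
\frac{T_{\max}}{T_m}=1+c\,\frac{2\gamma_{\rm LV}}{L\rho\,(\lambda+b)}\sin^2\frac{\theta_m}{2}.
$$

Equation (19) also shows why Eq. (14) has no lower counterpart. A potential that rises steeply to a tiny height and then very slowly can have any given $\theta_m$ and $T_i$, with $P(\lambda)$ as small as we please. Finally, setting both tensions equal to $\gamma_{\rm SL}$ carries the bounds on $W$ and $h_{\max}$ over to grain boundaries.

***(iv) Connection with simulations and experiments:*** We report no new simulations, and evaluate Eq. (20) with the parameters quoted in Ref. [3]. For Al(111) we use the simulated angle $\theta_m=22^\circ$, and for Pb(111) the measured $\theta_c=14.7^\circ$. The tension $\gamma_{\rm SL}$ follows from $\Delta\gamma_\infty$.

We take $W_0=Nk_BT_m$ and an attempt frequency of $10^{12}\,{\rm s}^{-1}$. Then $N\simeq8$ describes a single nucleation site watched for 2 ns. The value $N\simeq60$ describes $1\,{\rm cm}^2$ watched for a second, with one site per ${\rm nm}^2$. For both metals these choices give $\lambda\simeq2.4$ Å and $6.6$ Å. The ranges in the table are the bounds on $c$.

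| | Al(111) | Pb(111) |
|---|---|---|
| $T_m$ (K) | 939 | 601 |
| $L\rho$ (meV Å$^{-3}$) | 5.63 | 1.65 |
| $\xi$ (Å) | 2.6 | 2.7 |
| $\Delta\gamma_\infty,\ \gamma_{\rm SL},\ \gamma_{\rm LV}$ (meV Å$^{-2}$) | 3.39, 11.1, 46.6 | 1.15, 7.15, 28 |
| $T_i-T_m$, Eq. (1) (K) | 218 | 155 |
| $T_{\max}-T_m$, $N=8$ (K) | 107–128 | 81–93 |
| $T_{\max}-T_m$, $N=60$ (K) | 58–69 | 44–51 |
| Eq. (14) with $b$ dropped, $N=60$ (K) | 86 | 64 |

The quoted errors in the angles shift these temperatures by some 20–30%.

The observed overheatings are $149\pm18$ K for simulated Al(111) [3] and about 120 K for Pb(111) [2]. Both lie between the $N=8$ estimate and the spinodal, and they cannot decide between the two. The simulation cell was not large compared with a critical drop, and a short laser pulse leaves little time for a nucleus to spread.

The decisive test is the dependence on time and area, which Eq. (1) lacks. We predict that the overheating of a defect-free terrace nearly halves between nanosecond and laboratory conditions, ending at about one third of the spinodal value.

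In summary, we have determined the nucleation limit to the overheating of a nonmelting surface. For concave potentials it is given by Eq. (19), with an error that is bounded uniformly from the melting point to the spinodal. For all other potentials it is capped by the exactly solved ramp. The link between overheating and partial wetting survives, but the length that enters it is largely the thermal length $\lambda$ rather than the range of the forces.
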